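\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cl}{cl}
\newcommand{\fp}{\mathbf{fp}}
\newcommand{\N}{\mathbb N}
\newcommand{\n}[1]{\mathbf{#1}}
\newcommand{\M}{\mathbb M}

\begin{document}
\title[Controlled algebras with artinian coefficients]{Representation type of continuously controlled algebras with artinian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a ring and $E$ a non-empty compact metrizable space. Realize $E$ as the set of accumulation points of a discrete copy of $\N_0$ in a compact metric space. The \emph{continuously controlled algebra} $R(E)$ consists of the $\N_0\times\N_0$ matrices over $R$ which, for each $\varepsilon>0$, have only finitely many non-zero entries with indices more than $\varepsilon$ apart. These algebras occur in controlled $K$-theory, and their finitely presented modules carry the invariants of proper homotopy theory, see \cite{BQ,Mu2}. We write $R(\n n)$ when $E$ has $n$ points. Thus $R(\n1)=\mathrm{RCFM}(R)$ is the ring of row-column-finite matrices.

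The \emph{decomposition problem} asks for a description of the monoid $\Iso(\fp(R(E)))$ of isomorphism classes of finitely presented modules. Generators are called \emph{elementary modules}. Following \cite{Mu}, the representation type is \emph{finite} if finitely many suffice, \emph{wild} if the problem contains the classification of finite-dimensional $k\langle x,y\rangle$-modules, and \emph{tame} otherwise. Subsection \ref{conv} gives the precise form in which we prove tameness and wildness.

For a field $k$, Muro \cite[Theorem 1.1]{Mu} proved that $k(E)$ is of finite, tame or wild type according as $\card E<4$, $=4$ or $>4$. Here we let the coefficients vary as well. Write $J$ for the radical of $R$, and call $R$ \emph{short serial} if it is an artinian serial ring with $J^2=0$. Examples are $\mathbb Z/p^2$ and $k[t]/(t^2)$.

\begin{thm}\label{finite}
Let $R\neq0$ be right artinian or commutative. Then $R(E)$ has finite representation type if and only if $R$ is short serial and one of the following holds: $\card E=1$; $\card E=2$ and $R$ is hereditary; $\card E=3$ and $R$ is semisimple.
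\end{thm}

\begin{thm}\label{table}
Let $R\ne0$ be a finite-dimensional algebra over any field. The representation type of $R(E)$ is given by the first column which applies to $R$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\card E$&semisimple&hereditary short serial&short serial&other\\\hline
$1$&finite&finite&finite&infinite$^*$\\
$2$&finite&finite&tame&wild\\
$3$&finite&wild&wild&wild\\
$4$&tame&wild&wild&wild\\
$>4$&wild&wild&wild&wild\\\hline
\end{tabular}
\end{center}
In the starred case there are at least $2^{\aleph_0}$ isomorphism classes. The type is then wild if $R$ has an indecomposable module of length $4$, or is self-injective, or is commutative.
\end{thm}

The trichotomy is therefore complete for all algebras when $\card E\geq2$, and for all $E$ when $R$ is, for instance, commutative or a group algebra. We do not decide wildness in the rest of the starred case, which includes the path algebras of type $A_3$. Over an algebraically closed field the lengths of indecomposables have no gaps \cite{Bo}, so only algebras whose longest indecomposable module has length exactly $3$ are affected.

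For short serial rings we also classify the finitely presented $\mathrm{RCFM}(R)$-modules (Theorem \ref{oneend}). The following is a special case. Over a field the corresponding numbers are $3$ and $6$ \cite[Section 7]{Mu}.

\begin{thm}\label{count}
For $R=\mathbb Z/p^2$ or $k[t]/(t^2)$, finitely presented $\mathrm{RCFM}(R)$-modules are classified by $21$ invariants in $\N_\infty=\N_0\cup\{\infty\}$, and $42$ elementary modules suffice.
\end{thm}

We know of no earlier determination of the type for non-semisimple $R$ of finite representation type. For $R$ of infinite type bad behaviour is expected, because countably presented $R$-modules embed in $\fp(R(E))$ \cite[Section 4]{Mu}; compare \cite{En}. Over a field Muro shows that the type is that of the $n$-subspace quiver. This does not persist with coefficients. For $R=k[t]/(t^3)$ there are only finitely many indecomposable homomorphisms between finite-dimensional $R$-modules, yet $R(\n1)$ is wild.

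The proofs rest on the linear topologies which a finitely presented $R(\n n)$-module induces on its underlying $R$-module (Section \ref{diagrams}). If $R$ is not short serial, closures in these topologies can be iterated indefinitely, and this gives the last column (Section \ref{forks}). If $R$ is short serial, they generate a finite lattice. In Section \ref{stairs} we solve the resulting problem of linear algebra with Gross's lattice method \cite{Gr}, which extends Mackey's theorem on dual bases \cite{Ma}. Section \ref{one} deduces the classification for one end. Section \ref{many} reduces the case of $n$ ends to modules of finite length, and for $n=2$ to a poset with $14$ elements. Section \ref{end} completes the proofs.

\subsection{Notation and conventions}\label{conv}
Modules are right modules, and $R$ is right artinian unless otherwise stated. Such a ring is short serial if and only if all its modules are direct sums of uniserial modules of length $\le2$ \cite[32.3]{AF}.

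If $\card E\geq n$, there is a full additive embedding $\fp(R(\n n))\subset\fp(R(E))$ \cite[Remark 3.10]{Mu}. Its image is closed under summands. Hence infinite type and wildness pass from $R(\n n)$ to $R(E)$, and we need only treat finite $E$.

A representation of a poset is a vector space with a monotone family of subspaces. We write $(r_1,\dots,r_m)$ for a disjoint union of chains, and $\mathsf N$ for the four-element zigzag. By Nazarova's theorem \cite{Na}, a finite poset is wild if it has one of
\[(1,1,1,1,1),\quad(1,1,1,2),\quad(2,2,3),\quad(1,3,4),\quad(1,2,6),\quad(\mathsf N,5)\]
as a full subposet, and it is of finite or tame type otherwise. Over any division ring, $(1,2,2)$ has finite type, while $(1,1,1,1)$ and $(2,2,2)$ have infinite type \cite{DR}.

Wildness is always proved as follows. To the finite-dimensional representations $L$ of a wild poset we assign modules $\mathbb FL$, compatibly with isomorphisms and sums. We then give a functor $\mathbb G$ and an integer $d\geq1$ with
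\begin{equation}\tag{W}
\mathbb{GF}L\simeq L^d\oplus(\text{a direct sum of one-dimensional representations}).
\end{equation}
By the Krull--Schmidt--Azumaya theorem, $\mathbb FL$ determines $L$ up to one-dimensional summands.

Tameness is proved, as in \cite{Mu}, by reduction to a tame problem. All but finitely many elementary modules will occur with unique multiplicities, and will be indexed by distinct indecomposable representations of a tame poset over the division rings of $R/J$.

\section{Finitely presented $R(\n n)$-modules as diagrams}\label{diagrams}

An \emph{$n$-diagram} $\n X$ is an $R$-module $V$, its \emph{base}, together with towers $V=X_0^i\leftarrow X_1^i\leftarrow\cdots$ $(1\le i\le n)$. A morphism is a homomorphism of bases together with a pro-morphism over it for each $i$. We call $\n X$ \emph{Fredholm} if $V$ is countably generated and each map $\bigoplus_iX_m^i\to V$ $(m\geq1)$ has kernel and cokernel of finite length. The description of controlled modules by towers goes back to \cite{BQ,ACMQ}. We need the following version.

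\begin{prop}\label{equiv}
$\fp(R(\n n))$ is equivalent to the category of Fredholm $n$-diagrams. In particular it depends only on the Morita class of $R$.
\end{prop}

\begin{proof}
By \cite[Corollary 3.6 and Subsection 3.1]{Mu}, $R(\n n)$ is Morita equivalent to the category of \emph{free} diagrams $R\langle A\rangle\supset R\langle A^i_m\rangle$. Here $A$ is countable, each sequence $(A^i_m)_m$ decreases to $\emptyset$, and for each $m\ge1$ the sets $A^i_m$ are disjoint with cofinite union.

A morphism from such a diagram to $\n X$ is given by elements $x_a\in X^i_{m(a)}$ for $a\in A^i_1$, with $m(a)\to\infty$, and $x_a\in V$ for the other $a$. Two families give the same morphism exactly when they agree after the $m(a)$ are lowered to another function tending to $\infty$. So the functor $h\n X=\Hom(-,\n X)$ on free diagrams is a filtered colimit of products, and $h$ takes levelwise exact sequences to exact sequences.

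A morphism $\varphi$ of free diagrams is levelwise after reindexing. Its levelwise cokernel $\n X$ is Fredholm, is a cokernel in the category of diagrams, and satisfies $h\n X=\operatorname{Coker}h\varphi$. Hence $\Hom(\n X,\n Y)=\Hom(h\n X,h\n Y)$ for all $\n Y$.

It remains to cover a Fredholm diagram levelwise by a free one, since the kernel is then again Fredholm. For $m\geq1$ choose generators $x^i_{m,j}$ $(j\geq0)$ of $X^i_m$, and a finite set $F^i_m$ generating $X^i_m$ modulo the image of $X^i_{m+1}$. Modulo the submodule generated by the images of the $F^i_l$, $l\geq m$, the element $x^i_{m,j}$ comes from some $y^i_{m,j}\in X^i_{m+j}$. Take the finite set $F^i_l\cup\{y^i_{m,j}:m+j=l\}$ as $A^i_l-A^i_{l+1}$, and add finitely many generators for $V$.
\end{proof}

For $S$ of finite length, let $O^i_m(S)\subset\Hom(S,V)$ consist of the maps which factor through $X^i_m$. These subgroups define the \emph{$i$-th topology} on $\Hom(S,V)$. Morphisms of diagrams are continuous. A bar denotes closure, and we omit $i$ if $n=1$.

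\section{Rings which are not short serial}\label{forks}

\begin{thm}\label{bad}
Suppose that $R$ is not short serial.
\begin{enumerate}
\item There is a surjective monoid morphism $\Iso(\fp(R(\n1)))\to\prod_{r\geq1}\N_\infty$.
\item If $R$ is a finite-dimensional $k$-algebra, then $R(\n2)$ is wild.
\item If moreover $R$ has an indecomposable module of length $4$, or is self-injective or commutative, then $R(\n1)$ is wild.
\end{enumerate}
\end{thm}

The proof follows three lemmas.

\subsection{Forks}
Consider maps $f_j\colon S_j\to N$ $(j=1,2)$ and $g\colon N\to N'$ between modules of finite length, with $N$ indecomposable. Put $\Lambda=\End N$, $\mathfrak m=\rad\Lambda$, $D=\Lambda/\mathfrak m$, $\mathfrak n=\Hom(N,\soc N')$ and
\[H_l=H_l(S)=gf_l\Hom(S,S_l)+\mathfrak n\Hom(S,N)\subset\Hom(S,N').\]
These data form a \emph{fork} if $g\notin\mathfrak n\supset\Hom(N,N')\mathfrak m$ and
\begin{itemize}
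\item[(F1)] for $\delta\in\Hom(N,N')-\mathfrak n$, neither $\delta f_1$ nor $\delta f_2$ lies in $H_1\cap H_2$.
\end{itemize}
The fork is \emph{proper} if $N'$ has no summand isomorphic to $N$. It is \emph{plain} if $g$ is the identity, so that $\mathfrak n=\mathfrak m$, and
\begin{itemize}
\item[(F2)] for $\delta\notin\mathfrak m$, the maps $\delta f_1$ and $\delta f_2$ do not lie in the same $H_l$.
\end{itemize}
An indecomposable module of length $3$ gives one of three configurations, with the obvious maps $f_j$:
\begin{itemize}
\item[(a)] $N$ has simple top, and $\rad N=S_1\oplus S_2$ with $S_j$ simple;
\item[(b)] $S_2$ is uniserial of length $3$, $N=S_2/\soc S_2$ and $S_1=\soc N$;
\item[(c)] $N=S_1+S_2$ has length $3$ and simple socle, and the $S_j$ have length $2$.
\end{itemize}

\begin{lem}\label{plain}
In each case, an inclusion $g\colon N\subset N'$ gives a fork provided all non-injective maps $N\to N'$ have semisimple image. The identity of $N$ gives a plain fork. If $R$ is not short serial, one of the three configurations exists.
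\end{lem}

\begin{proof}
Elements of $\mathfrak m$ have semisimple image, and any $\delta\notin\mathfrak n$ is injective. In (a), the maps in $H_l(S_j)$ have image in $S_l$. In (b), $H_2(S_1)=0$ and the maps in $H_1(S_2)$ have semisimple image. In (c), the maps in $H_l$ have image in $S_l+\soc N'$, and these two submodules meet in $\soc N'$. This proves (F1) and (F2).

Suppose that no indecomposable has length $3$. Then indecomposable projectives have length $\le2$. Those of length $2$ have no proper essential extension, so they are injective. Every module is therefore a direct sum of such modules and simple ones, and $R$ is short serial.
\end{proof}

\begin{lem}\label{proper}
Under the hypotheses of Theorem \ref{bad}(3) there is a proper fork.
\end{lem}

\begin{proof}
Suppose not. Then $N$ is injective in (b) and (c), since otherwise Lemma \ref{plain} applies to its injective hull. Also, a module $N'$ of shape (a) is projective. Otherwise take a projective cover $g\colon N\to N'$, and let the $S_j$ be the preimages of the two simple summands of $\rad N'$. Then $H_1(S_j)\cap H_2(S_j)=0$. Any $\delta\notin\mathfrak n$ is onto, so it does not kill $S_j$, which has colength $2$. This is a proper fork.

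If $R$ is self-injective, these facts exclude (a), (b) and (c), a contradiction. A commutative algebra which is not self-injective has a local quotient whose radical has square zero and a basis $x,y$ over the residue field. Over this quotient, the module with generators $v,w$ and relations $vy=0$, $wy=vx$ is indecomposable of length $4$. So let $M$ be indecomposable of length $4$.

\emph{$M$ has simple socle.} Its submodules of length $3$ are not injective, hence uniserial. For such a submodule $S_2$, the injective module $S_2/\soc M$ splits off $M/\soc M$. Then $M$ has a submodule of shape (c), a contradiction.

\emph{$M$ has simple top.} Its quotients of length $3$ are not projective, hence uniserial. So $\rad M$ has simple top, and it has shape (a) by the previous case. Lemma \ref{plain} makes $\rad M\subset M$ a proper fork.

\emph{Otherwise $\soc M=\rad M$ has length $2$.} As $M$ is not the sum of two submodules of length $2$, it contains some $N$ of shape (a). Lemma \ref{plain} cannot apply to $N\subset M$, so some $\delta\colon N\to M$ has uniserial image $T$ of length $2$. Then $M=N+T$. Write $\soc N=\operatorname{Ker}\delta\oplus S$ and put
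\[N'=(N\oplus N)/\{(-\delta s,s):s\in S\}.\]
The map $(1,\delta)\colon N'\to M$ is an isomorphism on tops, so $\soc N'=\rad N'$.

Suppose $T'\subset N'$ is uniserial of length $2$. Its image and $T$ do not generate $M$, so $T'$ lies in the sum of $\soc N'$ and the second copy of $N$. This sum is isomorphic to $N\oplus(\text{simple})$, which has no such submodule. Thus no $T'$ exists. Hence Lemma \ref{plain} applies to $N\subset N'$, and $N$ is not isomorphic to a summand of $N'$. This is again a proper fork.
\end{proof}

\subsection{Forests}
Fix a fork. For a $1$-diagram with base $V$ put $U=\Hom(N,V)$, and let $P\subset U$ be the $\Lambda$-submodule of maps which are not split monomorphisms. For a $\Lambda$-submodule $A\subset U$ define
\[c_jA=\{u\in U:uf_j\in\overline{A\Hom(S_j,N)}\},\quad cA=(c_1A+c_2A)\Lambda,\quad c'A=(c_1A\cap c_2A)\Lambda.\]
Put $A_0=U\mathfrak m$ and $A_{r+1}=cA_r$. These constructions are functorial.

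Let $T(1,j)$ be a single vertex, a \emph{leaf}, of colour $j\in\{1,2\}$. The tree $T(r+1,j)$ has a root of colour $j$, whose children are the roots of $\aleph_0$ copies of $T(r,3-j)$. A \emph{wedge} is obtained from finitely many $T(r,j)$, $r\geq2$, by identifying their roots; this root may have both colours. A \emph{forest} is a countable disjoint union of wedges. Leaves have \emph{level} $1$. The level of any other vertex is one more than the least level of its children.

Given a forest, choose $N_z\in\{N,N'\}$ for each vertex $z$, with $N_z=N$ at the roots, and put $V=\bigoplus_zN_z$. Let $\iota_z\colon N\to N_z\subset V$ be $1$ or $g$. An integer function $\phi$ on the vertices defines $\phi\colon V\to N'$, equal to $\phi(z)g$ or $\phi(z)$ on $N_z$. For $w\colon S\to V$, let $w_z$ be its composite with the characteristic function of $z$. Put
\[\supp A=\{z:u_z\notin\mathfrak n\text{ for some }u\in A\}.\]
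Let $\Phi_j$ be the countable set of characteristic functions of the sets $\{z\}\cup Y$, where $z$ is not a leaf and $Y$ is cofinite in the set of its children of colour $3-j$. A Fredholm diagram with base $V$ is \emph{adapted} to the forest if:
\begin{itemize}
\item[(i)] for $\phi\in\Phi_j$, the composite $X_m\to V\xrightarrow{\phi}N'$ factors through $gf_{3-j}$ for large $m$;
\item[(ii)] each $O_m(S_j)$ contains $\iota_zf_j$ for all leaves $z$ of colour $j$, and, for each vertex $z$, contains $(\iota_z-\iota_y)f_j$ for almost all children $y$ of colour $3-j$.
\end{itemize}
Adapted diagrams exist. Enumerate $\Phi_1\sqcup\Phi_2$, and let $X_m$ be the fibre product which is universal for (i) for the first $m$ functions. Then (ii) holds, because $\phi\in\Phi_j$ vanishes on leaves of colour $j$ and satisfies $\phi(y)=\phi(z)$ for almost all those $y$. On a wedge, the direct sum of adapted towers of the constituent trees is also adapted.

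\begin{lem}\label{forest}
The following hold in an adapted diagram.
\begin{enumerate}
\item $\iota_z\in c_jA$ if $z$ is a leaf of colour $j$, or if $\iota_y\in A$ for infinitely many children $y$ of colour $3-j$.
\item Suppose that $z$ is not a leaf, and that neither $z$ nor any of its children of colour $l$ lies in $\supp A$. Then $w_z\in H_l$ for all $w\in\overline{A\Hom(S,N)}$.
\item If $\supp A$ lies in levels $\le r$, then $\supp cA$ lies in levels $\le r+1$. Hence $A_r$ contains $\iota_z$ for all $z$ of level $\le r$, and its support has no other vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (ii). For (2), take $\phi\in\Phi_{3-l}$ based at $z$, with $Y$ avoiding the finitely many non-zero coordinates of $w$. Then $\phi w=w_z$ and $\phi A\subset\mathfrak n$, and (i) applies. Part (3) follows from (1), (2) and (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bad}]
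(1) Use a plain fork. Then $A_r$ consists of all maps supported in levels $\le r$. The numbers $\dim_Dc'A_r/A_r$ $(r\geq1)$ are additive invariants. By Lemma \ref{forest} and (F2), for an adapted diagram the $r$-th number counts the roots of level $r+1$ having both colours. These counts can be prescribed arbitrarily.

For (2) and (3) we use the following construction. Let $L_q$ be finitely many subspaces of a finite-dimensional $k$-space $L$, and let $\n T_q$ be diagrams adapted to trees, with bases $V_q$. Assign an end to each $q$. To \emph{graft} the $\n T_q$ on the $L_q$, take as base the push-out of
\[L\otimes N\longleftarrow\bigoplus_qL_q\otimes N\longrightarrow\bigoplus_qL_q\otimes V_q,\]
where the second map is given by the roots. At each end take the sum of the towers of the $L_q\otimes\n T_q$ assigned to it. The result is Fredholm and functorial in $(L;L_q)$.

(2) Use a plain fork. Write a representation of $(1,4,4)$ as $K\subset L$ and $L^i_2\subset\dots\subset L^i_6=L$ $(i=1,2)$. At the end $i$, graft on $L^i_r$ a fixed diagram adapted to $T(r,1)$. Add a summand $K\otimes S_1$ to the base, and a constant tower $K\otimes S_1$ at each end. At the first end it maps identically to the new summand. At the second end it maps onto the graph of $\mathrm{incl}\otimes f_1\colon K\otimes S_1\to L\otimes N$. This defines $\mathbb FL$.

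Choose a basis of $L$ adapted to the $i$-th flag. The base with its $i$-th tower is then the direct sum of three parts: a diagram adapted to a forest, a constant diagram on $K\otimes S_1$, and copies of $N$ with zero tower. The basis vectors in $L^i_r$ are the roots of level $\le r$.

Write the base as $(\tilde L\otimes N)\oplus(K\otimes S_1)$, where $\tilde L$ is spanned by $L$ and the non-root vertices of both forests. Then $U/P=\tilde L\otimes D$. By Lemma \ref{forest} and (F1), the image in $U/P$ of $A^i_r$ $(r\geq2)$ is spanned by $L^i_r$ and the non-root vertices of level $\le r$ in the $i$-th forest. Put
\[Q=P+A^1_1+A^2_1+\{u:uf_1\in\overline0{}^{\,1}+\overline0{}^{\,2}\}\Lambda.\]
We claim that $Q/P$ is spanned by $K$ and the leaves. It contains $K$ because of the two constant towers. Conversely, a linear form on $\tilde L$ vanishing on $K$ and on the leaves gives a map $\psi\colon V\to N$ killing both constant towers. If $uf_1\in\overline0{}^{\,1}+\overline0{}^{\,2}$, then $\psi uf_1\in H_1\cap H_2$ by Lemma \ref{forest}(2). So $\psi u\in\mathfrak m$, which proves the claim. Thus $U/P$, with the images of $Q$ and of the $A^i_r$ $(2\le r\le5)$, satisfies (W) with $d=\dim_kD$.

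(3) Use a proper fork. For $1\le q\le5$ let $\n T_q$ be adapted to $T(6,1)$, with $N_z=N'$ exactly in level $q$. Given five subspaces $L_q\subset L$, let $\mathbb FL$ be obtained by grafting $\n T_q$ on $L_q$, all at one end. Let $\mathbb G$ be $U/(P+A_5)$ with the images of
\[A^{(p)}=c^{6-p}(A_p\cap P),\qquad1\le p\le5.\]

First let $L=k$, with some $L_q\neq0$. We have a wedge, and $U/(P+A_5)=D$ is spanned by the root. If $L_p=k$, the root lies in $A^{(p)}$ by Lemma \ref{forest}(1). If $L_p=0$, then $A_p\cap P$ is supported in levels $<p$, so $A^{(p)}$ is supported in levels $<6$.

For general $L$, use functoriality with respect to vectors of the $L_q$ and linear forms on $L$. It shows that the natural map $L\otimes D\to U/(P+A_5)$ is bijective. Vectors of $L_p$ and forms vanishing on $L_p$ show that $A^{(p)}$ has image $L_p\otimes D$. So (W) holds.
\end{proof}

\section{Classification of staircases}\label{stairs}

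A \emph{staircase} over a division ring consists of right vector spaces $W\supset Z\supset B$ and left vector spaces $G_1\subset G_2\subset G_3$, all of countable dimension, with compatible pairings on $G_1\times W$, $G_2\times Z$ and $G_3\times B$. Write $\perp_j$ for annihilators under the $j$-th pairing. We require
\[Z^{\perp_2}=0,\qquad B^{\perp_3}\subset G_2,\qquad G_3^{\perp_3}=0.\]
Put $\overline X=X^{\perp_1\perp_1}$ and $\cl X=X^{\perp_2\perp_2}$, and define
\begin{equation}\label{mark}
\begin{gathered}
C=\cl B,\qquad a_1=\cl0,\qquad a_2=\cl(B\cap\overline0),\qquad a_3=\overline0,\\
a_4=\overline0+\cl(B+(Z\cap\overline0)),\qquad a_5=\overline B,\qquad a_6=\overline Z.
\end{gathered}
\end{equation}
Then $W$ has the two flags $(I_p)=(B,C,Z,W)$ and $(a_q)$. The space $G_3$ has the two flags
\begin{align*}
(x_p)&=\big(G_1,\ (Z\cap a_3)^{\perp_2},\ (C\cap a_3)^{\perp_2},\ G_2,\ (B\cap a_1)^{\perp_3},\ G_3\big),\\
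(y_q)&=\big((Z\cap a_5)^{\perp_2},\ B^{\perp_3},\ (B\cap a_3)^{\perp_3},\ G_3\big).
\end{align*}
Put $X_{pq}=I_p\cap a_q$ and $X_{pq^*}=x_p\cap y_q$, and order each kind of index componentwise. Let $X_t^-=\sum_{t'<t}X_{t'}$, $\gr_t=X_t/X_t^-$ and $d_t=\dim\gr_t\in\N_\infty$.

The definitions give
\[B\cap a_3\subset a_2\subset C\subset a_4\subset a_3+Z,\qquad x_1\cap y_2\subset y_1\subset x_2,\qquad y_2\subset x_3\subset y_3\subset x_5.\]
Hence $\gr_t=0$ unless $t$ is one of $14$, $36$, $46$, $64^*$ or appears in the following table. We call these $26$ indices \emph{types}.
\begin{equation}\label{perp}
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
11&12&21&22&23&24&33&34&35&43&45\\\hline
54^*&53^*&44^*&43^*&33^*&32^*&23^*&22^*&21^*&13^*&11^*\\\hline
\end{array}
\end{equation}
For $X_t$ we use the third pairing if $t$ is $1q$, $5q^*$ or $6q^*$, the first if $t$ is $4q$ or $1q^*$, and the second otherwise. \emph{The two spaces in each column of \eqref{perp} are each other's annihilators, and}
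\begin{equation}\label{perp2}
X_{14}^\perp=X_{32^*},\qquad X_{36}^\perp=X_{46}^\perp=0,\qquad X_{64^*}^\perp=0.
\end{equation}
Indeed, the spaces of the upper row are
\[B\cap a_1,\ \ B\cap a_3,\ \ a_1,\ \ a_2,\ \ C\cap a_3,\ \ C,\ \ Z\cap a_3,\ \ \cl(B+(Z\cap a_3)),\ \ Z\cap a_5,\ \ a_3,\ \ a_5.\]
Each is closed for its pairing, and its annihilator is read off from the definitions.

A family of vectors with assigned types is \emph{adapted} if those of type $t$ lie in $X_t$ and are independent in $\gr_t$. As for any two flags, lifts of bases of the $\gr_t$ form bases of $W$ and $G_3$, in which $X_t$ is spanned by the vectors of types $\le t$.

Say that an unstarred and a starred type \emph{meet} if their pairing is defined and is not forced to vanish by \eqref{perp} and \eqref{perp2}. Inspection shows that it does not matter from which side the tables are read. Let $\nu(t)$ be the set of types which meet $t$ but no type below $t$. The non-empty sets $\nu$ are these:
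\[\begin{array}{|c|c|l|l|}\hline
t&t^\vee&\nu(t)&\nu(t^\vee)\\\hline
11&64^*&64^*&11\\
12&44^*&44^*,54^*&12,22\\
14&13^*&13^*,23^*,33^*,43^*,53^*&14,24,34,35,45\\
23&43^*&43^*&23\\
33&32^*&32^*,33^*&33,34\\
35&22^*&22^*&35\\
36&11^*&11^*,21^*&36,46\\\hline
\end{array}\]
We call $t,t^\vee$ a \emph{pair}, put $t^{\vee\vee}=t$, and say that the other types in that row \emph{depend} on the pair. The twelve unpaired types are \emph{free}. For the pairing attached to $t$ we have
\begin{equation}\label{minus}
(X_t^-)^\perp=X_t^\perp+\sum_{u\in\nu(t)}X_u.
\end{equation}
For a pair, $X_t\cap X_{t^\vee}^\perp=X_t^-$, so $\gr_t$ and $\gr_{t^\vee}$ are non-degenerately paired. Thus $d_t=d_{t^\vee}$, and we have $19$ invariants.

Let $\Sigma_0\subset\N_\infty^{19}$ be the monoid of vectors in which a pair has the value $\infty$ whenever a type depending on it has a non-zero value.

\begin{thm}\label{stair}
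The $d_t$ define a bijection from isomorphism classes of staircases onto $\Sigma_0$. If two staircases have the same invariants, any type-preserving bijection between finite adapted families in their spaces $W$ extends to an isomorphism.
\end{thm}

\begin{proof}
Mark the second staircase with a tilde. First enlarge the given families to include bases of all finite-dimensional unstarred $\gr_t$. We then go back and forth, keeping a type-preserving bijection between finite adapted families, now in $W$ and $G_3$, which preserves all defined pairings.

Suppose a vector $x$ of type $t$ is added to the first family, which stays adapted. Let $\Phi$ be the span of the chosen vectors whose types have a pairing with $t$. By \eqref{perp} and \eqref{perp2}, $\Phi\cap X_t^\perp$ is spanned by those whose types do not meet $t$. So it corresponds to $\tilde\Phi\cap\tilde X_t^\perp$, and some $\tilde x\in\tilde X_t$ takes the required values on $\tilde\Phi$. We must make the class of $\tilde x$ in $\widetilde\gr_t$ independent of the previous ones.
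\begin{itemize}
\item If $d_t=\infty$, add a suitable vector from $\tilde X_t\cap\tilde\Phi^\perp$, which has finite codimension in $\tilde X_t$.
\item If $t$ is free, then by \eqref{minus} any class has a representative with the required values.
\item Otherwise $t$ is starred and paired, and $\Phi$ contains a basis of $\gr_{t^\vee}$. Classes in $\gr_t$ are determined by their values on this basis, so independence is automatic.
\end{itemize}
Alternating between the two staircases, we exhaust all the $\gr_t$ in countably many steps. The resulting bijection of bases is an isomorphism.

If a pair has finite value, then $\gr_{t^\vee}$ is the whole dual of $\gr_t$. So $(X_t^-)^\perp=X_t^\perp+X_{t^\vee}$, and \eqref{minus} shows that the other types in $\nu(t)$ do not occur. Hence $d\in\Sigma_0$.

Conversely, given $d\in\Sigma_0$, take $d_t$ basis vectors of each type and define all the flags as the corresponding spans. Make the bases of each pair dual to each other. For paired $t$, let each basis vector with type in $\nu(t)-\{t^\vee\}$ act on the basis of type $t$ as the characteristic function of an infinite subset. Choose these subsets disjoint, and let all other values be zero.

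Non-zero values occur only between types which meet. Let $y\neq0$ be a combination of basis vectors whose types meet $t$, and take $t_0\le t$ minimal meeting a type occurring in $y$. The terms of $y$ which meet $t_0$ have types in $\nu(t_0)$. By construction they are independent on the basis of type $t_0$, so $y\notin X_t^\perp$. Thus \eqref{perp} and \eqref{perp2} hold for the prescribed flags. These identities give the axioms of a staircase. Substituted in \eqref{mark} and in the definitions of $x_p$ and $y_q$, they show that the prescribed flags are the canonical ones.
\end{proof}

\section{Classification of finitely presented $\mathrm{RCFM}(R)$-modules}\label{one}

In this section and the next, $R$ is short serial. We may assume it basic, with primitive idempotents $e_s$ and division rings $D_s=e_sRe_s/e_sJe_s$. Every module $V$ is a direct sum of simple modules and projective-injective modules of length $2$. We write $Z=\soc V$ and $B=VJ$.

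The sum $\epsilon$ of generators of the non-zero $e_sJ$ satisfies $J=\epsilon R=R\epsilon$. Multiplication by $\epsilon$ is a bijection $V/Z\to B$ which matches submodules.

Let $\Sigma\subset\prod_s\Sigma_0$ be defined by the following conditions on the $s$-th factor:
\begin{itemize}
\item if $Je_s=0$, the types $1q$ vanish, that is, $B=0$;
\item if $e_sJ=0$, the types $4q$, $2q^*$, $3q^*$, $4q^*$ vanish, that is, $W=Z$ and $G_1=G_2$.
\end{itemize}
A vector $d$ bounded by an element of $\Sigma$ has a least upper bound $\langle d\rangle$ in $\Sigma$. It is obtained by giving the value $\infty$ to the pairs on which the support of $d$ depends, and it is additive in $d$. So $\Sigma$ is generated by the $\langle d\rangle$ where $d$ has just one non-zero coordinate, equal to $1$ or $\infty$.

\begin{thm}\label{oneend}
$\Iso(\fp(R(\n1)))\simeq\Sigma\times\N_\infty^\rho$, where $\rho$ is the number of indecomposable $R$-modules.
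\end{thm}

We first show that, for any $n$, the topologies almost determine a diagram. We use the Auslander ring $\Gamma=\End(R\oplus R/J)$, which is right artinian. The functor $\Hom(R\oplus R/J,-)$ is an equivalence from $R$-modules to projective $\Gamma$-modules, and it sends $V$ to $V\oplus Z$. It preserves the property of having kernel and cokernel of finite length. The $\Gamma$-submodules of $V\oplus Z$ are the pairs of submodules $O\subset V$, $O'\subset Z$ with $O\cdot\soc R_R\subset O'\subset O$.

An \emph{$n$-ended module} is a countably generated module $V$ with $n$ decreasing sequences of $\Gamma$-submodules $\mathcal O^i_m=O^i_m\oplus O'^i_m$, such that each $\bigoplus_i\mathcal O^i_m\to V\oplus Z$ has kernel and cokernel of finite length. Morphisms are continuous homomorphisms. A Fredholm diagram gives an $n$-ended module, by means of $O^i_m(R)$ and $O^i_m(R/J)$. The diagram is \emph{minimal} if its terms correspond to projective covers of the $\mathcal O^i_m$.

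\begin{prop}\label{minimal}
Every $n$-ended module comes from a minimal diagram, unique up to isomorphism. Every Fredholm diagram is the direct sum of a minimal one and of diagrams with base $0$ and a single non-zero tower $(N^{\min(m,e)})_m$, bonded by projections. There is one such summand for each end and each indecomposable $N$, and its exponent $e\in\N_\infty$ is unique.
\end{prop}

\begin{proof}
We work with $\Gamma$-modules. Let $Q_\bullet\to\mathcal O_\bullet$ be a levelwise epimorphism of towers whose kernels $K_m$ have finite length. Then any pro-morphism to $\mathcal O_\bullet$ from a tower $P_\bullet$ of projectives lifts to $Q_\bullet$. To see this, reindex so that the morphism is levelwise and $K_{m+2}$, $K_{m+1}$ have the same image in $K_m$. Choose lifts $P_m\to Q_m$. Altering them successively by maps into $K_m$ makes the composites $P_{m+1}\to Q_m$ compatible.

In an $n$-ended module, the image of $\bigoplus_i\mathcal O^i_m$ contains a summand of $V\oplus Z$ of finite colength. Hence $\bigoplus_i\mathcal O^i_m$ is the direct sum of a projective module and one of finite length. The projective covers $Q^i_m\to\mathcal O^i_m$ therefore have kernels of finite length. Lifting the inclusions gives a minimal Fredholm diagram $\n Q$.

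Let $\n X$ have the same $n$-ended module. The lifting property gives morphisms $\n Q\to\n X\to\n Q$ over the identity of $V$. Their composite differs from $1$ by a map into the radicals, which is nilpotent. So $\n Q$ is a summand of $\n X$, with a complement of base $0$. By symmetry this complement vanishes if $\n X$ is minimal.

A tower of projectives of finite length is pro-isomorphic to its tower of stable images. By the same argument it is pro-isomorphic to a tower of projective covers of these images. The bonding maps of this last tower are onto, hence split, so it has the stated form.

Finally, let $P_m$ be the terms of a tower of $\n X$, and $K_m$ the kernel of $P_m\to V\oplus Z$. The pro-module $(K_m+\rad P_m)/\rad P_m$ is an additive invariant. It vanishes on minimal diagrams and determines the exponents.
\end{proof}

For a module $V$ with a submodule $a_6\supset Z$, the \emph{core} is the semisimple module $W=a_6/a_6J$, together with the images of $Z$ and $B$. Lifting projective covers of $V/a_6$ and $a_6/Z$ gives a decomposition
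\begin{equation}\label{IHP}
V=I\oplus H\oplus P,\qquad a_6=\soc I\oplus H\oplus P,
\end{equation}
where $H$ is semisimple and $I$, $P$ are sums of projective-injectives of length $2$.

\begin{lem}\label{core}
Every morphism of cores is induced by a homomorphism preserving $a_6$. An endomorphism inducing zero on the core has cube zero.
\end{lem}

\begin{proof}
Let $\tilde V$ be the target. Lift on $P$ by projectivity. Lift on $H$ into $\tilde Z$, and on $\soc I$ into $\tilde B$, by semisimplicity. Then extend to $I$, using that $\tilde B$ lies in an injective submodule of $\tilde V$. An endomorphism inducing zero maps $V$ to $a_6$, $a_6$ to $a_6J$, and $a_6J$ to $0$.
\end{proof}

Let $V$ be a one-ended module. Read \eqref{mark} with the bar denoting closure in $V$ for the $O_m$, and $\cl$ denoting closure in $Z$ for the $O'_m$. We call the submodules $C,a_1,\dots,a_6$ the \emph{marking} of $V$. They lie between $a_6$ and $a_6J=\bigcap_mO_mJ$.

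The core $W$ and the images of $Z$ and $B$ carry the topologies given by $O_m\cap a_6$, $O'_m$ and $O_mJ$, respectively. Both inclusions are continuous, $Z$ is dense in $W$, and the third topology is Hausdorff. After multiplication by $e_s$, these data amount to a staircase over $D_s$. Namely, $G_1\subset G_2$ are the first two continuous duals, and $G_3$ is the direct sum of $G_2$ and a complement of its image in the third. Conversely a staircase defines three such weak topologies, and the isomorphisms of the two kinds of structure induce the same maps on $W$.

If $Je_s=0$ then $Be_s=0$. If $e_sJ=0$ then $Ve_s=Ze_s$ and $O_me_s=O'_me_s$. We thus obtain an invariant $d(V)\in\Sigma$.

A \emph{marked module} is a direct summand, in the category of modules with seven submodules, of some one-ended module with its marking. Split the two flags of its core and apply Lemma \ref{core}. This shows that it is a direct sum of marked modules which are indecomposable over $R$, each determined by an index $s$ and an unstarred type. In particular, every submodule of finite length lies in a marked summand of finite length.

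\begin{prop}\label{homog}
Every element of $\Sigma$ is $d(V)$ for some one-ended module $V$. If $d(V)=d(\tilde V)$, then any isomorphism $h\colon F\to\tilde F$ between marked summands of finite length extends to an isomorphism $V\to\tilde V$ of one-ended modules.
\end{prop}

\begin{proof}
Theorem \ref{stair} provides a semisimple module $W$ with two submodules and three topologies realizing a given element of $\Sigma$. A non-degenerate pairing in countable dimension has dual bases \cite{Ma}. So the smaller submodule is a direct sum of simple modules $S_l$ whose tails form a basis of the third topology.

Build $V$ as in \eqref{IHP}, with core $W$ and with $I=\bigoplus I_l$, $\soc I_l=S_l$. The conditions defining $\Sigma$ allow this. Choose bases of neighbourhoods $\Omega^3_m\subset\Omega^2_m\subset\Omega^1_m$ for the three topologies, with $\Omega^3_m$ a tail and $\Omega^2_me_s=\Omega^1_me_s$ if $e_sJ=0$. Let $O'_m$ be the preimage of $\Omega^2_m$. Let $O_m$ be the sum of the preimage of $\Omega^1_m$ and the $I_l$ with $S_l\subset\Omega^3_m$. This one-ended module has the required staircases.

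Now let $V$ be arbitrary. Decompose $V/a_6$ into simple modules whose tails are a basis of its topology. Lift the projective cover of each into an $O_m$ with $m$ as large as possible. This gives \eqref{IHP} with $I=\bigoplus I_l$ and $I_l\to0$. The submodules $(O_m\cap a_6)+\bigoplus_{l\geq m}I_l$ form a basis of neighbourhoods in $V$. Hence a lift $f$ of a continuous morphism of cores is continuous as soon as $f(I_l)\to0$.

By Theorem \ref{stair}, the map induced by $h$ extends to a topological isomorphism $\theta$ of cores. In the proof of Lemma \ref{core} we may send $I_l$ into $\tilde O_m$ whenever $\soc I_l$ goes into $\tilde O_mJ$. So $\theta$ has a lift $f$ with $f(I_l)\to0$.

Let $\pi\colon V\to F$ be a marked projection. Let $\pi'$ be the projection of $V$ which kills the $I_l$ with $l\geq l_0$, where $l_0$ is so large that $\pi'$ fixes $F$. Then $f+(h-f)\pi\pi'$ is a continuous lift of $\theta$ which extends $h$. The inverse of $\theta$ also has a continuous lift. Both composites are unipotent by Lemma \ref{core}, so they have continuous inverses.
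\end{proof}

Propositions \ref{equiv}, \ref{minimal} and \ref{homog} prove Theorem \ref{oneend}. For $\mathbb Z/p^2$ and $k[t]/(t^2)$ we have $\Sigma=\Sigma_0$ and $\rho=2$, which gives Theorem \ref{count}.

\section{Finitely presented $R(\n n)$-modules and marked modules}\label{many}

Let $\n F_n$ be the category of modules of finite length with $n$ structures of marked module. It has the Krull--Schmidt property. Call an indecomposable object \emph{small} if it is indecomposable over $R$, and \emph{large} otherwise. There are finitely many small objects.

\begin{thm}\label{reduction}
There are monoid morphisms
\[\Iso(\n F_n)\xrightarrow{\ \M\ }\Iso(\fp(R(\n n)))\longrightarrow\bigoplus_{F\ \mathrm{large}}\N_0\]
whose composite records the multiplicities of the large summands. The middle monoid is generated by the $\M F$ with $F$ large, together with finitely many modules mapping to $0$.
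\end{thm}

\begin{proof}
For $F\in\n F_n$, let $d^i(F)$ count the summands of each type in the $i$-th marking, with value $0$ on the free starred types. Given $v^i\geq d^i(F)$ in $\Sigma$, embed $F$ with its $i$-th marking as a marked summand of a one-ended module $V^i$ with $d(V^i)=v^i$. The amalgam of the $V^i$ over $F$ is an $n$-ended module $\M(F;v)$. By Proposition \ref{homog} it is well defined up to isomorphism, and it is additive in $(F;v)$. Let $\M F$ be the minimal diagram obtained with $v^i=\langle d^i(F)\rangle$.

We claim that every $n$-ended module $V$ is some $\M(F;v)$. Choose $F$ of finite length with $V=F+\sum_iO^i_1$. Add to $F$ the components of the kernel of $\bigoplus_iO^i_1\to V/F$. Then $V$ is the amalgam over $F$ of the one-ended modules $V^i=F+O^i_1$. This remains true if we replace $F$ by $\sum_iF_i$, for submodules $F\subset F_i\subset V^i$ of finite length.

Do this first with $F_i$ a summand of $V^i$. Afterwards $F$ is a summand of each $V^i$. Do it again with $F_i=F\oplus K_i$ a marked summand of $V^i$. This adds the discrete module $\bigoplus_{j\neq i}K_j$ to both $V^i$ and $F_i$. So the new $F$ is a marked summand of every new $V^i$, and the claim follows.

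Decompose $F=\bigoplus F_\alpha$ into indecomposables. Write $v^i=w^i+\langle d^i(F)\rangle$, with $w^i$ infinite wherever $v^i$ is. Then $w^i\in\Sigma$ and
\[\M(F;v)\simeq\M(0;w)\oplus\bigoplus_\alpha\M F_\alpha.\]
Since $\Sigma$ is finitely generated, Proposition \ref{minimal} gives the stated generators.

Finally, formulas \eqref{mark}, applied to each end, define $7n$ functorial submodules of $V=\M(F;v)$. A marked complement of $F$ in $V^i$ is discrete for the other ends. So $V$ with these submodules is the direct sum of $F$ and small objects. By the Krull--Schmidt--Azumaya theorem, the multiplicities of large summands are invariants of $V$.
\end{proof}

For $i=1,2$ let $\mathcal S^i$ be the poset
\[a^i_1<a^i_2<\{a^i_3,C^i\}<a^i_4<a^i_5,\]
in which only $a_3^i$ and $C^i$ are incomparable. Let $\mathcal P$ be generated by $\mathcal S^1\sqcup\mathcal S^2$ and two further elements $B$, $Z$ with $B<C^i<Z$ for both $i$.

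\begin{prop}\label{two}
The large objects of $\n F_2$ correspond injectively, up to isomorphism, to indecomposable representations of $\mathcal P$ over the $D_s$. If $R$ is hereditary, there are only finitely many of them.
\end{prop}

\begin{proof}
Let $F$ be large. We first show that $a^1_6=a^2_6$. Each marking gives a flag
\[(\beta_0,\dots,\beta_6)=(0,\ a_3J,\ a_5J,\ a_6J,\ B\cap a_1,\ B\cap a_3,\ B).\]
Suppose $\beta^1_3\not\subset\beta^2_3$. Splitting both flags, we find $p\le3<q$ and a simple module $S\subset\beta^1_p\cap\beta^2_q$ which is not in $\beta^1_{p-1}+\beta^2_{q-1}$.

According as $p=1,2,3$, choose a projective $P$ of length $2$ with socle $S$ inside $a^1_3$, $a^1_5$, $a^1_6$. According as $q=4,5,6$, let $\gamma$ be $a^2_6J$, $a^2_1$, $a^2_3$. Since $\gamma\cap B=\beta^2_{q-1}$, the module $S$ is not in $\beta^1_{p-1}+\gamma$. By injectivity there is a retraction $\pi\colon F\to P$ killing $\beta^1_{p-1}+\gamma$.

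A member $X$ of the first marking either contains $P$, or contains $S$ and satisfies $XJ\subset\beta^1_{p-1}$. In the second case $\pi X\subset S$. A member $X$ of the second marking satisfies $XJ\subset\gamma$, so $\pi X\subset S$; moreover it either contains $S$ or lies in $\gamma$. Thus $\pi$ preserves both markings, and $F=P$ is small. This contradiction and symmetry give $a^1_6=a^2_6$.

The common core of the two markings has $14$ submodules indexed by $\mathcal P$. By Lemma \ref{core} this structure determines $F$ and is indecomposable. In particular it lies over a single $D_s$.

If $R$ is hereditary, then $e_sJ=0$ or $Je_s=0$. In the first case $Z$ is the whole core, $a_1=a_2=a_3$ and $C=a_4=a_5$. In the second case $B=0$, $a_1=a_2=C$ and $a_3=a_4=a_5$. Either way we have a representation of $(1,2,2)$, which has finite type.
\end{proof}

\begin{lem}\label{tame}
$\mathcal P$ contains none of Nazarova's six posets.
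\end{lem}

\begin{proof}
Suppose that $\mathcal Q\subset\mathcal P$ is one of them. The poset $\mathcal S^i$ does not contain $\mathsf N$, and its only disconnected full subposet is $\{a^i_3,C^i\}$. So $\mathcal Q\not\subset\mathcal S^1\sqcup\mathcal S^2$. By self-duality we may assume $B\in\mathcal Q$.

The elements incomparable with $B$ form the two chains $a^i_1<a^i_2<a^i_3$. Hence $\mathcal Q$ has exactly two components not containing $B$, one in each chain. The component of $B$ then contains a second element, say one $\geq C^1$. This forces the component in the first chain to be $\{a^1_3\}$.

So $\mathcal Q$ is $(1,3,4)$ or $(1,2,6)$, the element $B$ lies in the longest chain, and the remaining component contains $a^2_1$ or $a^2_2$. But among the elements $\geq B$, only $B$ and $C^1$ are incomparable with both other components.
\end{proof}

\section{The representation type of $R(E)$}\label{end}

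\begin{proof}[Proof of Theorems \ref{finite} and \ref{table}]
Suppose that $R$ is commutative and $R(E)$, hence $R(\n1)$, has finite type. By \cite[Propositions 4.1 and 4.3]{Mu}, every countably presented $R$-module is a finite direct sum of copies of finitely many fixed modules. So only finitely many annihilators occur, and $R$ has finitely many finitely generated ideals. Thus $R$ is artinian.

If $R$ is right artinian and not short serial, Theorem \ref{bad} gives all the assertions. So let $R$ be short serial. Then $R(\n1)$ has finite type by Theorem \ref{oneend}. For $n\geq2$ we apply Theorem \ref{reduction}.

\emph{$R$ is semisimple.} A marking is one arbitrary submodule $C=a_1=\dots=a_5$. So $\n F_n$ is the $n$-subspace problem over the $D_s$, and we get the first column.

\emph{$n=2$.} If $R$ is hereditary, the type is finite by Proposition \ref{two}. Otherwise some $s$ has $e_sJ\neq0\neq Je_s$, and all types occur at $s$. Regard a finite-dimensional $D_s$-space $L$ as a semisimple module. Any two subspaces $a_3,C\subset L$ define a marking with $a_1=a_2=0$ and $a_4=a_5=a_6=L$, whose summands have types among $23$, $24$, $33$, $34$. So $\n F_2$ contains the four-subspace problem as a full subcategory, and the type is infinite. It is tame by Proposition \ref{two} and Lemma \ref{tame}.

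\emph{$n=3$ and $R$ is not semisimple.} Let $P$ be an indecomposable projective of length $2$, with socle $S$. Suppose first that $R$ is a finite-dimensional $k$-algebra. A flag $L_1\subset L_2\subset L_3\subset L$ of $k$-spaces defines a marking of $L\otimes P$ by
\begin{gather*}
C=L\otimes S,\qquad a_1=a_2=L_3\otimes S,\qquad a_3=L_1\otimes P+L_3\otimes S,\\
a_4=a_5=L_1\otimes P+L\otimes S,\qquad a_6=L_2\otimes P+L\otimes S.
\end{gather*}
Its summands have the types $43$, $46$ at the top of $P$ and $11$, $14$ at its socle, and $\Sigma$ allows all of these. The flag is recovered as $a_3J\subset a_6J\subset B\cap a_1\subset B$.

A representation $L$ of $(3,3,3)$ therefore gives an object $L\otimes P$ of $\n F_3$. Put $\mathbb FL=\M(L\otimes P)$, and let $\mathbb G$ be $B$ with these three flags. The last paragraph of the proof of Theorem \ref{reduction} gives (W). Since $(3,3,3)$ contains $(2,2,3)$, the algebra $R(\n3)$ is wild.

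For a general ring we need only infinite type, and by the case $n=2$ we may assume $R$ hereditary. Then $\End P$ is a division ring. The same construction over $\End P$ gives infinitely many large objects of $\n F_3$, because $(3,3,3)$ contains $(2,2,2)$.

All remaining cases follow from the embedding $\fp(R(\n n))\subset\fp(R(E))$.
\end{proof}

\end{document}
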